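\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\gr}{\curvearrowright}
\newcommand{\dprod}{\mathop{\overset{\searrow}{\prod}}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Des}{\operatorname{Des}}

\begin{document}

\title[Hall sets and dendriform identities]
{Hall sets and Bohnenblust--Spitzer identities in dendriform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dendriform Bohnenblust--Spitzer identity of Ebrahimi-Fard, Manchon and Patras expands a symmetrized iterated half-product into associative products of left-normed pre-Lie monomials. We show that every Hall set gives such an identity, over any commutative ring, with arbitrary repetitions among the arguments and with the least possible number of terms. We also prove the converse. An ordered set of bracketings which is closed under sub-bracketings satisfies these identities only if it is a Hall set, and without closure its underlying words must still be Hall words. Along the way we classify all factorizations of the dendriform exponential into exponentials of positive homogeneous sums of planar rooted trees. Finally, the $q$-identity of Novelli and Thibon is extended to $3n$ independent parameters.
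\end{abstract}

\maketitle

\section{Introduction}

A product of two iterated integrals is a sum of two pieces, according to which factor carries the latest time. The same splitting occurs for shuffles and in Rota--Baxter algebras. Its commutative form was studied by Sch\"utzenberger \cite{Sch}, and its general form is Loday's notion of a dendriform algebra \cite{Lod01}. Such an algebra has both an associative product and a pre-Lie product, and one may ask how a time-ordered product is rebuilt from these two.

Ebrahimi-Fard, Manchon and Patras gave an answer in \cite{EMP}. They expanded the symmetrized time-ordered product of $n$ elements into $n!$ terms, by cutting each permutation before its left-to-right maxima and turning each block into a left-normed pre-Lie monomial. Their formula contains the Bohnenblust--Spitzer identity \cite{Spi}, its noncommutative Rota--Baxter version \cite{EMP2}, and Lam's identity \cite{Lam}. Novelli and Thibon then computed the same sum for a $q$-deformed pre-Lie product \cite{NT}. Ebrahimi-Fard and Patras rederived the formula in the enveloping algebra of a pre-Lie algebra, and remarked that reordering the arguments in their recursion leads to other expansions \cite{EP}.

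The purpose of this article is to determine which rules for cutting and bracketing words give an identity of this kind. Theorem~\ref{main} shows that, among ordered sets of bracketings closed under sub-bracketings, they are exactly the Hall sets. The identity of \cite{EMP} is the multilinear part of the identity for one particular Hall set. If the closure hypothesis is dropped and repeated arguments are allowed, the bracketings are no longer rigid, but the underlying words must still be Hall words. This last fact follows from Theorem~\ref{positive}, which describes all positive homogeneous factorizations of the dendriform exponential. In Section~\ref{sect:deform} we deform the multilinear identity of every Hall set, and refine the formula of \cite{NT}.

Several earlier ideas are used. The direct half of Theorem~\ref{main} combines Lazard elimination, in the form given by Viennot \cite{Vie}, with Loday's product formula for dendriform exponentials \cite{Lod12}, whose pre-Lie ancestor is due to Agrachev and Gamkrelidze \cite{AG}. It lifts to arbitrary dendriform algebras the product expansion of Sch\"utzenberger and Sussmann \cite{Sch,Sus,Reu}. Its multilinear case can also be read off from that expansion (see Example~\ref{ex:schutz}). The converse is proved in the algebra of planar forests, which comes from the work of Chapoton, Ronco, Foissy and Holtkamp \cite{Cha,Ron,Foi,Hol}. Hall sets were related to rooted trees, for other purposes, by Murua \cite{Mur}. To our knowledge, the identity with repeated arguments, the converse statements and Theorem~\ref{positive} are new.

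\section{Operations on dendriform algebras}

A \emph{dendriform algebra} over a commutative ring $K$ is a $K$-module $A$ with two bilinear products $\prec$ and $\succ$ such that, with $a*b:=a\prec b+a\succ b$,
\begin{equation}\label{axioms}
(a\prec b)\prec c=a\prec(b*c),\quad
(a\succ b)\prec c=a\succ(b\prec c),\quad
a\succ(b\succ c)=(a*b)\succ c.
\end{equation}
The product $*$ is associative.

\begin{exam}\label{ex:tensor}
An associative algebra $B$ is dendriform if we take its product for $\succ$, and zero for $\prec$. If $A$ is dendriform, so is $A\otimes B$, with $(a\otimes u)\succ(b\otimes v)=(a\succ b)\otimes uv$ and likewise for $\prec$.
\end{exam}

\begin{exam}\label{ex:shuffle}
The span of the nonempty words over an alphabet is dendriform for the half-shuffles $p\succ ry=ry\prec p:=(p\sha r)y$, where $y$ is a letter.
\end{exam}

\begin{exam}\label{ex:max}
Give the letters distinct heights. The \emph{MAX algebra} is the span of the nonempty words, with $u\succ v=uv$ if the highest letter of $v$ is strictly higher than that of $u$, with $u\succ v=0$ otherwise, and with $u\prec v=uv-u\succ v$.
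\end{exam}

The product $a\rhd b:=a\succ b-b\prec a$ is left pre-Lie, and $a\rhd b-b\rhd a=a*b-b*a$. We adjoin a unit by setting $a\prec1=a=1\succ a$ and $1\prec a=0=a\succ1$. The \emph{power sums} are defined by $w_\succ^{(0)}(b)=w_\prec^{(0)}(b)=1$ and
\[
w_\succ^{(n)}(b)=w_\succ^{(n-1)}(b)\succ b,\qquad
w_\prec^{(n)}(b)=b\prec w_\prec^{(n-1)}(b).
\]
Repeated arguments will require the operations
\begin{equation}\label{divided}
b\rhd_k c:=\sum_{i+j=k}(-1)^j\,w_\succ^{(i)}(b)\succ c\prec w_\prec^{(j)}(b).
\end{equation}
Thus $b\rhd_0c=c$ and $b\rhd_1c=b\rhd c$.

Suppose now that $A=\prod_{n\ge1}A_n$ is graded and complete. The \emph{dendriform exponential}
\[
Y(b):=\sum_{n\ge0}w_\succ^{(n)}(b)
\]
is the unique solution of $Y=1+Y\succ b$. The next lemma is a restatement of \cite[Thm.~3.1]{Lod12}.

\begin{lem}\label{elim}
We have $Y(b+c)=Y(c')*Y(b)$, where $c'=\sum_{k\ge0}b\rhd_kc=Y(b)\succ c\prec Y(b)^{-1}$.
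\end{lem}

\begin{proof}
Put $V=Y(b)$ and $W=\sum_n(-1)^nw_\prec^{(n)}(b)$, so that $W=1-b\prec W$. Then
\[
V*W=1+(V\succ b)\prec W-V\succ(b\prec W)=1.
\]
Hence $W=V^{-1}$ and $c'=V\succ c\prec V^{-1}$, which gives $c'\prec V=V\succ c$. With $U=Y(c')$ we obtain
\begin{align*}
U*V&=1+(U\succ c')\prec V+U\succ(V\succ b)\\
&=1+U\succ(V\succ c)+U\succ(V\succ b)=1+(U*V)\succ(b+c).\qedhere
\end{align*}
\end{proof}

Over $\QQ$ one has $Y(b)=\exp^*\Omega$, where $\Omega$ is a pre-Lie series in $b$ \cite[Sect.~4]{EMP}. By \eqref{axioms}, $c'$ is then the image of $c$ under the exponential of the operator $\Omega\rhd(\cdot)$. So the operations $\rhd_k$ are pre-Lie polynomials over $\QQ$. For instance, $2\,b\rhd_2c=b\rhd(b\rhd c)+(b\rhd b)\rhd c$.

\section{Hall words and dendriform power sums}

A \emph{bracketing} over an alphabet $X$ is a letter, or a pair $(u,v)$ of bracketings, called its left and right \emph{halves}. Erasing the brackets of $h$ leaves a word $f(h)$, its \emph{foliage}. The \emph{content} $|h|\in\mathbb N^{(X)}$ of a word or bracketing records the multiplicity of each letter, and its \emph{degree} is the sum of these multiplicities. We say \emph{multilinear} when no letter is repeated. A set of bracketings is \emph{closed} if it contains the halves of its elements.

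In Viennot's convention \cite{Vie}, a \emph{Hall set} is a closed, totally ordered set $\HH\supset X$ of bracketings such that:
\begin{itemize}
\item[(H1)] for $u,v\in\HH$, we have $(u,v)\in\HH$ if and only if $u<v$ and $v$ either is a letter or has a left half $\le u$;
\item[(H2)] $u<(u,v)$ whenever $(u,v)\in\HH$.
\end{itemize}
Every word then has a unique \emph{Hall factorization} $f(h_1)^{m_1}\cdots f(h_k)^{m_k}$, with $h_1>\dots>h_k$ in $\HH$ and all $m_i\ge1$ \cite{Vie,Reu}.

Write $u^0v=v$ and $u^{k+1}v=(u,u^kv)$. A bracketing which is not a letter is uniquely of the form $u^kv$, where $k\ge1$ and $u$ is not the left half of $v$. Given elements $(a_x)_{x\in X}$ of $A$, we use this form to define
\[
P_x:=a_x,\qquad P_{u^kv}:=P_u\rhd_kP_v .
\]
For multilinear $h$, the element $P_h$ is obtained by reading every bracket as $\rhd$.

For a totally ordered set $\HH$ of bracketings and a nonzero content $\alpha$, consider the identity
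\begin{equation}\tag{$E_\alpha$}
\sum_{|x_1\cdots x_n|=\alpha}\bigl(\cdots(a_{x_1}\succ a_{x_2})\succ\cdots\bigr)\succ a_{x_n}
=\sum w_\succ^{(m_1)}(P_{h_1})*\cdots*w_\succ^{(m_k)}(P_{h_k}).
\end{equation}
The second sum runs over $h_1>\dots>h_k$ in $\HH$ and $m_i\ge1$ with $\sum m_i|h_i|=\alpha$. After replacing each $a_x$ by $t_xa_x$, for commuting variables $t_x$, these identities together say that
\begin{equation}\label{product}
Y\Bigl(\sum_{x\in X}t_xa_x\Bigr)=\dprod_{h\in\HH}Y(P_h),
\end{equation}
where the factors are multiplied with $*$ and decrease from left to right.

\begin{thm}\label{main}
Let $\HH$ be a totally ordered set of bracketings over a finite alphabet $X$.
\begin{enumerate}
\item[(i)] If $\HH$ is a Hall set, then $(E_\alpha)$ holds for all $\alpha$, in every dendriform algebra over every commutative ring.
\item[(ii)] Conversely, suppose that $(E_\alpha)$ holds for all $\alpha$ in every dendriform $\QQ$-algebra. Then there is an increasing bijection from $\HH$ onto a Hall set which preserves foliages. If $\HH$ is closed, it is itself a Hall set.
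\item[(iii)] Suppose that $\HH$ is closed, that its elements are multilinear, and that $(E_\alpha)$ holds for all multilinear $\alpha$ in every dendriform $\QQ$-algebra. Then $\HH$ is the set of multilinear elements of a Hall set, and the two orders agree on any two bracketings without a common letter.
\end{enumerate}
\end{thm}

\begin{cor}\label{multilinear}
Let $\HH$ be a Hall set over $\{1,\dots,n\}$. Write $f(h_1)\cdots f(h_k)$ for the Hall factorization of a permutation $\sigma$, viewed as a word. Then
\begin{equation}\label{BS}
\sum_{\sigma\in S_n}\bigl(\cdots(a_{\sigma_1}\succ a_{\sigma_2})\succ\cdots\bigr)\succ a_{\sigma_n}
=\sum_{\sigma\in S_n}P_{h_1}*\cdots*P_{h_k}.
\end{equation}
\end{cor}

The proofs occupy Sections~\ref{sect:direct}--\ref{sect:converse}. Let us look at some special cases first.

\begin{exam}\label{ex:records}
Order the letters as $n<n-1<\dots<1$. Compare bracketings by their smallest letter, then by degree, and break the remaining ties arbitrarily. Rule (H1) defines a set which satisfies (H2).

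In a multilinear element $(u,v)$ of this Hall set, the smallest letter lies in $u$. If $v$ were not a letter, its left half would contain the smallest letter of $v$. It would then exceed $u$, contrary to (H1). Hence the multilinear elements are the left-normed bracketings that begin with their largest integer, and the Hall factorization cuts $\sigma$ before its left-to-right maxima.

In this case \eqref{BS} is the main identity of \cite{EMP}, whose terms are denoted there by $T_\sigma$. The companion identity of \cite{EMP} follows by passing to the opposite dendriform algebra.
\end{exam}

\begin{exam}
Take $1<2<3$ and an order which increases with the degree. The right-hand side of \eqref{BS} becomes
\begin{multline*}
a_3*a_2*a_1+(a_1\rhd a_2)*a_3+(a_1\rhd a_3)*a_2+(a_2\rhd a_3)*a_1\\
+a_2\rhd(a_1\rhd a_3)+a_3\rhd(a_1\rhd a_2).
\end{multline*}
With $a=a_1$ and $b=a_2$, the content of the word $112$ gives
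\[
(a\succ a)\succ b+(a\succ b)\succ a+(b\succ a)\succ a=b*(a\succ a)+(a\rhd b)*a+a\rhd_2b.
\]
Identifying arguments in \eqref{BS} would only give an expansion of twice the left-hand side.

Such orders give very many identities. Let $n=2p$. Each $p$-subset of the letters carries $m=(p-1)!$ multilinear Hall bracketings, and the bracketings of degree $p$ may be ordered at will. Interlacing those of two complementary subsets, in all possible orders, produces $(m!)^{\binom{2p}{p}}$ different lists of terms in \eqref{BS}. For $n=8$ this exceeds $10^{200}$, whereas relabelling Example~\ref{ex:records} produces at most $8!$.
\end{exam}

\begin{exam}\label{ex:schutz}
Tensor the algebra of Example~\ref{ex:shuffle} with the concatenation algebra over $\QQ$, and put $a_x=x\otimes x$. From \eqref{divided} we get
\[
(p\otimes u)\rhd_k(r\otimes v)=\Bigl(\frac{p^{\sha k}}{k!}\succ r\Bigr)\otimes\operatorname{ad}_u^k(v).
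\]
Hence $P_h=\xi_h\otimes[h]$, where $[h]$ is the Lie bracketing of $h$ and $\xi_h$ is an iterated half-shuffle. Formula \eqref{product} becomes the classical expansion
\[
\sum_{u}u\otimes u=\dprod_{h\in\HH}\exp(\xi_h\otimes[h]),
\]
where $u$ runs over all words \cite[Ch.~5]{Reu}. This specialization loses nothing in multilinear contents, but it does lose information in general, since it sends $a_x\rhd a_x$ to zero.

It also shows that \emph{the identities $(E_\alpha)$ of a Hall set are as short as possible}. Every monomial built from the $a_x$ with $\prec$, $\succ$, $*$, the $\rhd_k$ and commutators is a pure tensor. The left-hand side of $(E_\alpha)$ is $\sum_{|u|=\alpha}u\otimes u$, whose rank is the number of words of content $\alpha$. So it is not a linear combination of fewer monomials, and the right-hand side has exactly this number of terms.
\end{exam}

\section{Proof of the identity in Theorem~\ref{main}}\label{sect:direct}

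An \emph{elimination sequence} is a sequence $z_1,z_2,\dots$ of bracketings with $z_k\in Z_{k-1}$, where
\[
Z_0=X,\qquad Z_k=\{z_k^{\,j}z:\ j\ge0,\ z\in Z_{k-1}\setminus\{z_k\}\}.
\]
By induction, the $z_k$ are distinct, and each element of $Z_k$ is a letter or has its left half among $z_1,\dots,z_k$. Deleting the terms of degree $>N$ leaves an elimination sequence, and does not affect the elements of degree $\le N$ of the sets $Z_k$. We call this \emph{restriction to degree $N$}.

A \emph{lower set} is a set $\Lambda$ of contents which is downward closed for the componentwise order. The sequence $z_1,\dots,z_r$ \emph{exhausts} $\Lambda$ if all $|z_k|$ lie in $\Lambda$ and no element of $Z_r$ has its content in $\Lambda$. Let $\Lambda_N$ be the set of contents of degree at most $N$. We use the equivalence of Hall sets and Lazard sets, proved in \cite[Ch.~1]{Vie} and, with the mirror convention, in \cite[Ch.~4]{Reu}.

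\begin{thm}[Viennot]\label{viennot}
A totally ordered set of bracketings over a finite alphabet is a Hall set if and only if, for every $N$, its elements of degree at most $N$, listed in increasing order, form an elimination sequence which exhausts $\Lambda_N$.
\end{thm}

Let $\HH$ be a Hall set, and let $z_1<\dots<z_r$ be its elements of degree at most $N$. We work with the series $t_xa_x$ in place of the $a_x$. No element $z$ of $Z_{k-1}$ has $z_k$ as its left half, so $P_{z_k^jz}=P_{z_k}\rhd_jP_z$. Apply Lemma~\ref{elim}, with $b=P_{z_k}$ and with $c$ the sum of the other $P_z$, $z\in Z_{k-1}$. This gives
\[
Y\Bigl(\sum_{z\in Z_{k-1}}P_z\Bigr)=Y\Bigl(\sum_{z\in Z_k}P_z\Bigr)*Y(P_{z_k}).
\]
Iterating, we find
\[
Y\Bigl(\sum_{x\in X}t_xa_x\Bigr)=Y\Bigl(\sum_{z\in Z_r}P_z\Bigr)*Y(P_{z_r})*\cdots*Y(P_{z_1}).
\]
The first factor on the right equals $1$ up to degree $N$. This proves \eqref{product}, hence part (i) and Corollary~\ref{multilinear}.

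\section{Positive factorizations of dendriform power sums}\label{sect:forests}

A \emph{forest} is a finite sequence of planar rooted trees with vertices labelled by $X$. Concatenation of forests is written by juxtaposition. A \emph{branch} consists of a vertex and all the vertices above it, and is \emph{proper} if that vertex is not a root. A \emph{cut} of a forest $H$ is a union of branches. It divides $H$ into an upper and a lower forest.

For nonempty forests $F$ and $G$, let the coefficient of $H$ in $F*G$ be the number of cuts of $H$ with upper forest $F$ and lower forest $G$. Let $F\prec G$ count those cuts which contain the last root of $H$, and $F\succ G$ the others. The axioms \eqref{axioms} hold. Indeed, both sides of each count divisions of $H$ into three layers, with the last root in the top, middle and bottom layer respectively.

We denote by $\DD(X)$ the resulting dendriform algebra of all formal rational series of nonempty forests. In it we take for $a_x$ the one-vertex tree $x$, and we put $s=\sum_xx$. A \emph{tree series} is a series involving only trees. A series is \emph{positive} if its coefficients are nonnegative integers, and $b\le c$ means that $c-b$ is positive.

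For a tree $t$, let $F\gr t$ be the part of $F*t$ supported on trees, that is, the sum of all graftings of $F$ on $t$. The definitions give
\begin{equation}\label{graft}
t\prec F=Ft,\qquad F\succ t=\sum_{F=F'F''}F'\,(F''\gr t).
\end{equation}
Every nonempty forest has exactly one cut which omits only its last root. Therefore
\begin{equation}\label{all}
Y(s)\ \text{is the sum of all forests, each with coefficient }1.
\end{equation}

\begin{lem}\label{action}
For tree series $b$ and $c$, we have $b\rhd_kc=w_\succ^{(k)}(b)\gr c$.
\end{lem}

\begin{proof}
Define a tree series $T$, degree by degree, by $T=V\gr b$, where $V=1+T+TT+\cdots$. By \eqref{graft},
\[
V\succ c=V\,(V\gr c)=(V\gr c)\prec V .
\]
For $c=b$ this reads $V\succ b=VT=V-1$, so $V=Y(b)$. For general $c$ it gives $V\succ c\prec V^{-1}=Y(b)\gr c$. Now multiply $b$ by a scalar and compare its powers.
\end{proof}

In particular, each $P_h$ is a positive tree series. A \emph{ladder} is a tree with a single leaf. Let $\pi$ send a ladder to the word read from its leaf to its root, and send all other nonempty forests to zero. It is a morphism to the concatenation algebra, made dendriform as in Example~\ref{ex:tensor}. Consequently,
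\begin{equation}\label{ladder}
\pi(b\rhd_kc)=\pi(b)^k\pi(c),\qquad \pi(P_h)=f(h).
\end{equation}

Let now $X$ be finite. Consider a family $(c_i)_{i\in I}$, indexed by a totally ordered set, of nonzero positive tree series. We assume that each $c_i$ is homogeneous for the degree, and that there are finitely many in each degree. Call a tree \emph{decomposable} if it occurs in some product
\[
w_\succ^{(m_1)}(c_{i_1})*\cdots*w_\succ^{(m_k)}(c_{i_k}),\qquad i_1>\dots>i_k,\quad m_1+\dots+m_k\ge2 .
\]
This depends only on the $c_i$ of smaller degree than the tree.

\begin{thm}\label{positive}
The factorization
\begin{equation}\label{fact}
Y(s)=\dprod_{i\in I}Y(c_i)
\end{equation}
holds if and only if the following two conditions are satisfied.
\begin{itemize}
\item[(F1)] For each $n$, the sum of the $c_i$ of degree $n$ is the sum of the indecomposable trees of degree $n$, each taken once.
\item[(F2)] If a tree of $c_j$ is a proper branch of a tree of $c_i$, then $j<i$.
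\end{itemize}
\end{thm}

All such factorizations are therefore obtained by the following procedure, which never gets stuck. In each degree, divide the indecomposable trees into groups in any way. Then insert each group anywhere in the order, provided it comes after all groups containing a proper branch of one of its trees.

The main step of the proof shows that the factors can be eliminated one at a time without creating negative coefficients.

\begin{lem}\label{noneg}
Assume (F2), and assume that \eqref{fact} holds up to degree $N$. Let $d_1,\dots,d_r$ be the $c_i$ of degree at most $N$, in increasing order of their indices. Define tree series by
\[
b_0=s,\qquad b_k=Y(d_k)\gr(b_{k-1}-d_k).
\]
Then $d_k\le b_{k-1}$ for all $k$, every $b_k$ is positive, and $b_r$ vanishes up to degree $N$.
\end{lem}

\begin{proof}
Lemmas~\ref{elim} and~\ref{action} give
\begin{equation}\label{stage}
Y(s)=Y(b_k)*Y(d_k)*\cdots*Y(d_1).
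\end{equation}
Cancelling common factors in \eqref{fact}, we get
\begin{equation}\label{rest}
Y(b_k)=Y(d_r)*\cdots*Y(d_{k+1})\quad\text{up to degree }N.
\end{equation}
For $k=r$, this is the last assertion.

Consider a product of positive tree series formed with $*$ and $\succ$. Any forest occurring in it has a branch which occurs in the leftmost factor, because a branch of an upper forest is a branch of the whole forest. This branch is proper if the forest is a tree and there are at least two factors.

Suppose inductively that $b_{k-1}$ is positive, and let $t$ be a tree of $d_k$. Assume that $t$ occurs in $w_\succ^{(m)}(b_{k-1})$ for some $m\ge2$. Then it has a proper branch $t'$ which occurs in $b_{k-1}$, hence in $Y(b_{k-1})$. By \eqref{rest}, $t'$ has a branch occurring in some $d_l$ with $l\ge k$. This is a proper branch of $t$, which contradicts (F2).

So $t$ has the same coefficient in $b_{k-1}$ as in $Y(b_{k-1})$. By \eqref{rest}, this is at least its coefficient in $d_k$. Thus $d_k\le b_{k-1}$, and $b_k$ is positive.
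\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Assume \eqref{fact}. Comparing the coefficients of trees and using \eqref{all} gives (F1). Let a tree $t'$ of $c_j$ be a proper branch of a tree $t$ of $c_i$. Then $i\ne j$, by homogeneity. Attach to $t$ a second copy of $t'$, immediately next to the first. The resulting tree has two cuts with upper forest $t'$ and lower forest $t$, so its coefficient in $c_j*c_i$ is at least $2$. If $j>i$, then $c_j*c_i$ is a term of the right-hand side of \eqref{fact}, which contradicts \eqref{all}. This proves (F2).

Conversely, assume (F1) and (F2), and suppose that \eqref{fact} holds up to degree $N$. This is trivial for $N=0$. By \eqref{stage} and Lemma~\ref{noneg}, in degree $N+1$ we have
\[
Y(s)=b_r+Y(d_r)*\cdots*Y(d_1),
\]
where both summands are positive and $b_r$ is a tree series. By \eqref{all}, the component of $b_r$ in degree $N+1$ is the sum of the trees missing from the second summand. These are the indecomposable trees. By (F1), their sum is the sum of the $c_i$ of degree $N+1$. Hence \eqref{fact} holds in degree $N+1$.
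\end{proof}

\section{Proof of the converse statements in Theorem~\ref{main}}\label{sect:converse}

We begin with the first assertion of (ii). The family $(P_h)_{h\in\HH}$ satisfies \eqref{fact}, so Theorem~\ref{positive} and Lemma~\ref{noneg} apply to it. Let $h_1<\dots<h_r$ be the elements of $\HH$ of degree at most $N$, so that $d_k=P_{h_k}$. We construct an elimination sequence $z_1,\dots,z_r$ such that
\[
f(z_k)=f(h_k),\qquad \pi(b_k)=\sum_{z\in Z_k}f(z).
\]
The second equality holds for $k=0$. Suppose it holds for $k-1$. Lemma~\ref{noneg} and \eqref{stage} give $P_{h_k}\le b_{k-1}\le Y(s)$. So the ladder $f(h_k)$ has coefficient exactly $1$ in $b_{k-1}$, and there is a unique $z_k\in Z_{k-1}$ with this foliage. By Lemma~\ref{action} and \eqref{ladder},
\[
\pi(b_k)=\sum_{j\ge0}f(z_k)^j\bigl(\pi(b_{k-1})-f(z_k)\bigr)=\sum_{z\in Z_k}f(z).
\]
The sequence exhausts $\Lambda_N$, since $b_r$ vanishes up to degree $N$. By uniqueness and restriction, the map $h_k\mapsto z_k$ does not depend on $N$. By Theorem~\ref{viennot}, its image, with the order transported from $\HH$, is a Hall set.

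For the statements about closed sets we need a change of alphabet, and we now allow $X$ to be infinite. Fix a letter $x$, and put
\[
X'=\{x^ky:\ k\ge0,\ y\in X\setminus\{x\}\},\qquad c'=\sum_{z\in X'}P_z .
\]
Lemma~\ref{elim} gives $Y(s)=Y(c')*Y(x)$. By Lemma~\ref{action} and \eqref{all}, $P_{x^ky}$ is the sum of all trees with root $y$ and $k$ further vertices, all labelled $x$.

Call a bracketing \emph{regular} if it is built from elements of $X'$. Since $x$ is not regular, regular bracketings are the same thing as bracketings over the alphabet $X'$.

\begin{lem}\label{subst}
There is a morphism $\phi:\DD(X')\to\DD(X)$ with $\phi(z)=P_z$ for $z\in X'$. It satisfies
\begin{equation}\label{phi}
\phi(FG)=\phi(F)\phi(G),\qquad \phi(F\gr z)=\phi(F)\gr P_z .
\end{equation}
The images of the forests are nonempty sums of distinct forests, and no two of these sums have a term in common. In particular, $\phi$ is injective.
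\end{lem}

\begin{proof}
Every tree over $X'$ is of the form $F\gr z$. By \eqref{graft},
\[
Ft=t\prec F,\qquad F\gr z=F\succ z-\sum_{F=F'F'',\ F'\ne1}(F''\gr z)\prec F'.
\]
So the letters generate all forests. The free dendriform algebra has a basis indexed by pairs consisting of a word of length $n$ and a planar binary tree with $n$ internal vertices \cite{Lod01}. In each content, such pairs are as numerous as forests. Hence the finite series form a free dendriform algebra, and $\phi$ is defined on them. It extends to all series, because each content over $X$ comes from finitely many contents over $X'$.

The two displayed formulas, together with \eqref{graft} in $\DD(X)$, give \eqref{phi} by induction on the number of vertices. It follows that the image of each forest is positive and nonzero. By \eqref{all} over $X'$, these images add up to $Y(c')$. Finally $Y(c')\le Y(c')*Y(x)=Y(s)$, and $Y(s)$ has no multiplicities.
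\end{proof}

A regular bracketing is never the left half of an element of $X'$. Therefore, for regular $h$, the morphism $\phi$ sends $P_h$ computed over $X'$ to $P_h$ computed over $X$.

\begin{prop}\label{closed}
Let $\Lambda$ be a finite lower set, and let $\HH$ be a closed, totally ordered set of bracketings with contents in $\Lambda$. Suppose that $(E_\alpha)$ holds in $\DD(X)$ for all nonzero $\alpha\in\Lambda$. Then $\HH$ can be listed as an elimination sequence $z_1,\dots,z_r$ exhausting $\Lambda$, in such a way that $z_i<z_j$ whenever $i<j$ and $|z_i|+|z_j|\in\Lambda$.
\end{prop}

\begin{proof}
We argue by induction on the cardinality of $\HH$. The identities of degree one show that $\HH$ contains every letter whose content is in $\Lambda$. This settles the case $\HH=\emptyset$.

Otherwise, let $x$ be the smallest letter in $\HH$, and let $G$ be the decreasing product of the $Y(P_h)$ for $h\in\HH\setminus\{x\}$. We have $(x,x)\notin\HH$, since otherwise $(E_{2|x|})$ would force $x\rhd x=0$.

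Call $\alpha\in\Lambda$ \emph{bad} if it is the content of an irregular element of $\HH\setminus\{x\}$, or if $\alpha=|x|+|g|$ for some $g\in\HH$ with $g<x$. We claim that no content is bad. Suppose that $\alpha$ is a minimal bad content.

By closure and minimality, an irregular element of $\HH$ of content $\alpha$ is either $(x,g)$, with $g$ regular and not in $X'$, or $(g,x)$, with $g$ regular. Let $\GG_1$ and $\GG_2$ be the respective sets of these $g$. Let $\GG_3$ be the set of $g\in\HH$ with $g<x$ and $|x|+|g|=\alpha$. The elements of $\GG_3$ are regular and are not letters of $X$. At least one of the three sets is nonempty.

Expand the decreasing product over $\HH$ in contents $\le\alpha$. By minimality, the only terms in which a power sum of $x$ occurs without being the last factor are the $x*P_g$ with $g\in\GG_3$. So in these contents,
\[
Y(c')*Y(x)=Y(s)=G*Y(x)+\sum_{g\in\GG_3}(x*P_g-P_g*x).
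\]
Multiply on the right by $Y(x)^{-1}$ and take the component of content $\alpha$. The series $Y(c')$ lies in the image of $\phi$. So do all the terms of $G$ of content $\alpha$, except possibly the $P_h$ with $h$ irregular of content $\alpha$. Hence
\[
D:=\sum_{g\in\GG_1}x\rhd P_g+\sum_{g\in\GG_3}x\rhd P_g
+\sum_{g\in\GG_2}P_g\rhd x-\sum_{g\in\GG_3}P_g\rhd x
\]
lies in the image of $\phi$. By Lemma~\ref{subst}:
\begin{equation}\label{constant}
\text{two trees occurring in the image of one forest have equal coefficients in }D.
\end{equation}
The last two sums in $D$ involve only trees with root $x$.

For $g\in\GG_1\cup\GG_3$, write the foliage as $f(g)=p\,x^ky$, where $y\ne x$ is a letter and the word $p$ does not end with $x$. We distinguish three cases.

\emph{Case 1: some $g$ has $p$ nonempty.} Among these, choose one with $k$ maximal. Let $t_1$ be the ladder $p\,x^ky$ with an extra leaf $x$ attached to its root, and let $t_2$ be the ladder $p\,x^{k+1}y$. The word $p\,x^{k+1}y$ is a product of foliages of elements of $X'$, and so defines a ladder over $X'$. By \eqref{phi}, the image of this ladder contains both $t_1$ and $t_2$.

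Now $t_1$ occurs in $x\rhd P_g$, so its coefficient in $D$ is positive. By \eqref{constant}, $t_2$ occurs in $x\rhd P_{g'}$ for some $g'\in\GG_1\cup\GG_3$. Then $x\,f(g')=p\,x^{k+1}y$, by \eqref{ladder}. Thus $p=xp'$, where $p'$ is nonempty and does not end with $x$, and $f(g')=p'x^{k+1}y$. This contradicts the maximality of $k$.

\emph{Case 2: $\GG_1\cup\GG_3$ is nonempty, and $p$ is always empty.} Then its elements lie in $X'$ and have the same content. So $\GG_1=\emptyset$ and $\GG_3=\{x^ky\}$, with $k\ge1$. In $x\rhd P_{x^ky}$, the ladder $x^{k+1}y$ has coefficient $1$. The tree obtained by doubling the leaf of the ladder $x^ky$ has coefficient at least $2$. Both occur in $P_{x^{k+1}y}$, which contradicts \eqref{constant}.

\emph{Case 3: $\GG_1=\GG_3=\emptyset$.} Then $D=\sum_{g\in\GG_2}P_g\rhd x$ is a nonzero sum of trees with root $x$. By \eqref{phi}, no such tree occurs in the image of $\phi$.

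This proves the claim. Hence $\HH\setminus\{x\}$ is a closed set of bracketings over $X'$, and $x<h$ for each of its elements with $|x|+|h|\in\Lambda$. It follows that $Y(s)=G*Y(x)$ in all contents belonging to $\Lambda$, and so $G=Y(c')$ in these contents.

Let $\Lambda'$ be the finite lower set of contents over $X'$ which induce a content in $\Lambda$. Since $\phi$ is injective and respects induced contents, $\HH\setminus\{x\}$ satisfies $(E_\beta)$ in $\DD(X')$ for all nonzero $\beta\in\Lambda'$. Put $z_1=x$, so that $Z_1=X'$, and obtain $z_2,\dots,z_r$ from the induction hypothesis.
\end{proof}

Let $\HH$ be closed, as in the second assertion of (ii). Apply Proposition~\ref{closed} to $\Lambda_{2N}$ and to the elements of $\HH$ of degree at most $2N$. In the resulting sequence, the elements of degree at most $N$ appear in increasing order. Restricting to degree $N$, we obtain the condition of Theorem~\ref{viennot}. So $\HH$ is a Hall set.

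For (iii), apply Proposition~\ref{closed} to the set of multilinear contents. Extend $z_1,\dots,z_r$ by always eliminating an element of least degree, as long as one exists. Each degree is exhausted after finitely many steps. By restriction and Theorem~\ref{viennot}, the terms of the extended sequence, ordered by position, form a Hall set. Every added term contains an element of $Z_r$ as a sub-bracketing, and is therefore not multilinear. The assertion on the orders is the last statement of Proposition~\ref{closed}. This completes the proof of Theorem~\ref{main}.

\begin{rmk}
Closure cannot be omitted from (iii). Take a Hall set with $1<(1,2)<2<(1,3)<3$. Its multilinear elements of degree three are $((1,2),3)$ and $(2,(1,3))$. The pre-Lie relation
\[
(a_1\rhd a_2)\rhd a_3+a_2\rhd(a_1\rhd a_3)=a_1\rhd(a_2\rhd a_3)+(a_2\rhd a_1)\rhd a_3
\]
allows us to replace them by $(1,(2,3))$ and $((2,1),3)$ without affecting \eqref{BS}. The resulting set is not closed.
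\end{rmk}

\section{Deformations of the identity}\label{sect:deform}

Let $q_{ij}\in K$ be arbitrary, for $i\ne j$ in $\{1,\dots,n\}$. For sets of letters or multilinear bracketings $u,v$ without a common letter, put $q(u,v)=\prod_{i\in u,\,j\in v}q_{ij}$. Define
\[
P^q_i=a_i,\qquad P^q_{(u,v)}=q(u,v)\,P^q_u\succ P^q_v-q(v,u)\,P^q_v\prec P^q_u .
\]

\begin{cor}
For every Hall set, with the notation of Corollary~\ref{multilinear},
\[
\sum_{\sigma\in S_n}\Bigl(\prod_{i<j}q_{\sigma_i\sigma_j}\Bigr)\bigl(\cdots(a_{\sigma_1}\succ a_{\sigma_2})\cdots\bigr)\succ a_{\sigma_n}
=\sum_{\sigma\in S_n}\Bigl(\prod_{i<j}q(h_i,h_j)\Bigr)P^q_{h_1}*\cdots*P^q_{h_k}.
\]
\end{cor}

\begin{proof}
Let $B$ have a basis $(e_S)$ indexed by the subsets of $\{1,\dots,n\}$. Set $e_Se_T=q(S,T)e_{S\cup T}$ if $S$ and $T$ are disjoint, and $e_Se_T=0$ otherwise. This product is associative. Apply \eqref{BS} to the elements $a_i\otimes e_{\{i\}}$ of $A\otimes B$.
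\end{proof}

For example, fix a partial order on the letters. Take $q_{ij}=0$ when $j$ precedes $i$, and $q_{ij}=1$ otherwise. The left-hand side becomes the sum over the linear extensions of that order.

Novelli and Thibon deform the terms of Example~\ref{ex:records} in a different way, by replacing $\rhd$ with $b\succ a-q\,a\prec b$. Their formula extends to three parameters $\lambda_j,\mu_j,\nu_j$ for each letter $j$. Cut $\sigma$ before its left-to-right maxima. Replace each block $j_1\cdots j_m$ by the element obtained from $\nu_{j_1}a_{j_1}$ by applying successively
\[
b\longmapsto\lambda_j\,b\succ a_j-\mu_j\,a_j\prec b,\qquad j=j_2,\dots,j_m .
\]
Let $T_\sigma^{\lambda,\mu,\nu}$ be the $*$-product of these elements.

We evaluate at $a_j=j$ in the MAX algebra, for arbitrary distinct heights. The coefficients of words so obtained are the coefficients of the biwords in \cite{NT}. For $\tau\in S_n$, let $\Rec$ be the set of positions of its left-to-right maxima, for the usual order on integers. Let $\Des$ be the set of $i<n$ such that $\tau_i$ is higher than $\tau_{i+1}$. Write $[\cdot]$ for the indicator of a condition.

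\begin{prop}
The coefficient of the word $\tau$ in $\sum_\sigma T_\sigma^{\lambda,\mu,\nu}$ is
\[
\prod_{i=1}^n\Bigl(\nu_{\tau_i}[i\in\Rec]+\lambda_{\tau_i}[i\notin\Rec,\ i-1\notin\Des]-\mu_{\tau_i}[i\in\Des]\Bigr).
\]
\end{prop}

\begin{proof}
A block contributes only if its letters are listed by increasing height. It then gives all the words on these letters whose heights decrease down to the largest integer $j_1$ of the block, and increase afterwards. The weight of a letter $j$ is $-\mu_j$, $\nu_j$ or $\lambda_j$, according as it lies to the left of this valley, at the valley, or to its right. Mark it $L$, $V$ or $R$ accordingly.

The required coefficient is thus a sum over the factorizations of $\tau$ into such words, with increasing maxima. In such a factorization, $L$ occurs only in $\Des$, and $V$ only in $\Rec$. The mark $R$ occurs only at positions $i\notin\Rec$ with $i-1\notin\Des$.

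Conversely, take any marking which obeys these three rules. It does not begin with $R$, does not end with $L$, and has no $L$ followed by $R$. So it splits uniquely into blocks $L^aVR^b$, in which the heights vary as required. Each $V$ is a left-to-right maximum and no $R$ is. Hence each $V$ is the maximum of its block, and these maxima increase.

The three rules constrain the positions independently, so the sum factors as stated.
\end{proof}

Take $\lambda_j=\nu_j=1$ and $\mu_j=q$, and put $J=\{i:i+1\in\Rec\}$. The product is zero unless $J$ contains every $i\in\Des$ with $i+1\notin\Des$. When it does, the product equals $(-q)^{|\Des\setminus J|}(1-q)^{|\Des\cap J|}$. This is the ribbon formula of \cite[Sect.~3]{NT}.

\section{Rota--Baxter algebras and dendriform algebras}

Let $R$ be a Rota--Baxter operator of weight $\theta$ on an associative algebra $A$, so that
\[
R(a)R(b)=R\bigl(R(a)b+aR(b)+\theta ab\bigr).
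\]
The products $a\succ b=R(a)b$ and $a\prec b=aR(b)+\theta ab$ are dendriform \cite{E}. They satisfy $a\rhd b=[R(a),b]-\theta ba$ and $R(a*b)=R(a)R(b)$. The series $F(b):=1+R(Y(b)-1)$ is the solution of $F=1+R(Fb)$. Applying $R$ to \eqref{product} and \eqref{BS} gives the following.

\begin{cor}
For every Hall set $\HH$ and every weight $\theta$,
\[
F\Bigl(\sum_xt_xa_x\Bigr)=\dprod_{h\in\HH}F(P_h),
\]
where the $P_h$ are evaluated at the $t_xa_x$ and the product is that of $A$. In particular,
\[
\sum_{\sigma\in S_n}R\Bigl(\cdots R\bigl(R(a_{\sigma_1})a_{\sigma_2}\bigr)\cdots a_{\sigma_n}\Bigr)
=\sum_{\sigma\in S_n}R(P_{h_1})\cdots R(P_{h_k}).
\]
\end{cor}

For the Hall set of Example~\ref{ex:records}, the second formula is the noncommutative Bohnenblust--Spitzer identity of \cite{EMP2}. If $A$ is commutative, then $a\rhd b=-\theta ab$. Each set $S$ of letters then carries $(|S|-1)!$ multilinear Hall bracketings, all with the value $(-\theta)^{|S|-1}\prod_{i\in S}a_i$. In that case every Hall set gives back the classical Bohnenblust--Spitzer formula.

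\end{document}
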